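\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ZZ{\mathbf{Z}}
\def\HH{\mathbf{H}}
\def\DHX{\mathbf{DH}_X}
\def\U{\mathbf{U}}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\UU{\boldsymbol{\mathcal{E}}}
\def\cC{\mathsf{C}}
\def\one{\mathbf{1}}
\def\ones{\mathbf{1}^{\mathsf{ss}}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\w{\mathbf{w}}
\def\va{\mathbf{a}}
\def\vb{\mathbf{b}}
\def\s{\sigma}
\def\bs{\bar{\sigma}}
\def\kC{\mathcal{C}}
\def\kF{\mathcal{F}}
\def\kG{\mathcal{G}}
\def\kH{\mathcal{H}}
\def\kI{\mathcal{I}}
\def\kK{\mathcal{K}}
\def\kL{\mathcal{L}}
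\def\kO{\mathcal{O}}
\def\kT{\mathcal{T}}
\newcommand{\pt}[1]{\vspace{.12in}\noindent\textbf{#1}\ }

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\title{On the presentation of the elliptic Hall algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Steinitz and Hall found that counting submodules of finite modules over a discrete valuation ring produces the ring of symmetric functions \cite{Mac}. The same count leads to quantum groups when it is applied to quivers \cite{Ri,Gr}, and to algebras of Eisenstein series when it is applied to sheaves on a curve over a finite field \cite{Kap}. For an elliptic curve $X$, Burban and Schiffmann singled out a subalgebra $\U_X$ of the Drinfeld double $\DHX$ of the Hall algebra $\HH_X$. It has one generator $T_\x$ for each nonzero $\x\in\Z^2$. Their main result \cite[Theorem 5.4]{BS} identifies $\U_X$ with an abstract algebra $\UU_{\s,\bs}$, in which collinear generators commute and certain lattice triangles without interior points prescribe a commutator. This is now known as the \emph{elliptic Hall algebra}.

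The aim of this note is to give a short proof of that theorem (Theorem~\ref{T:main} below), for the whole of $\U_X$ and for every elliptic curve over a finite field.

\vspace{.1in}

The proof in \cite{BS} has five stages. The decomposition $\DHX\simeq\HH_X^+\otimes\HH_X^-$ is obtained by constructing an inverse antipode with values in a completion. Next, $\DHX$ is presented in terms of semi-stable sheaves, so that derived auto-equivalences act on it. Then the positive half of $\U_X$ is shown to be a topological bialgebra with a PBW basis. The relations are computed from coproducts and scalar products. Finally, paths are straightened by nested inductions on determinants and areas, which call on the PBW theorem and leave one triangle to a separate computation.

Later work has mostly concerned the first two stages. Derived invariance of the double was generalized by Cramer \cite{Cr}, and other models of the double are available \cite{LP,GH}. Burban and Perniok \cite{BP} recently showed that a formula for counting triangles used in \cite{BS} and \cite{Cr} is false in general, and repaired the proof of derived invariance. Fratila \cite{Fr} treats twisted versions of $\U_X$ along the lines of \cite{BS}, and Negu\c{t}'s comparison with the shuffle algebra \cite{Ne} takes the PBW basis from \cite{BS}. We do not know of an earlier proof that bypasses these stages.

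\vspace{.1in}

We prove three statements directly, and the theorem follows at once from them.

\emph{Ordered monomials in the $T_\x$ are linearly independent.} We let $\DHX$ act on $\HH_X\otimes\HH_X$ by finite sums and evaluate on $1\otimes1$. The action comes from Kashaev's map from a Drinfeld double to a product of two Heisenberg doubles \cite{Ka}. That map was written out for Hall algebras by Xu and Zhang \cite{XZ}, who take the triangular decomposition as known.

\emph{The $T_\x$ satisfy the relations.} These follow from one product formula for two semi-stable objects, which is visibly invariant under equivalences and dualities. So only two triangles need to be considered, and for each the computation is a count of effective divisors. The idea of reading the cross relations of the double as Hall products in another heart is from \cite[\S3.2]{BS}, but no group action on $\DHX$ is needed here.

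\emph{Ordered monomials span $\UU_{\s,\bs}$.} We show that the commutator of the generators attached to $\x$ and $\y$ is a polynomial in those attached to the half-open cone $\R_{>0}\x+\R_{\geq0}\y$. As in \cite[Lemma 5.6]{BS} and \cite{MS}, we split $\x$ in two and use the Jacobi identity. With the half-open cone the induction closes inside $\UU_{\s,\bs}$ and has no exceptional triangle. Generators then commute modulo paths of smaller Euclidean length, in the whole plane at once. This is modelled on the use of the Levendorskii--Soibelman relations for quantum groups \cite{LS,DK}.

\vspace{.1in}

From \cite{BS} we take definitions but no results. Besides standard facts on sheaves on curves, we quote four general theorems, each stated where it is used: the invertibility of a spherical twist, Riedtmann's formula, Green's theorem, and the description of the classical Hall algebra. Sections~1 and~2 collect this material. Section~3 treats the double, Section~4 establishes the relations, and Section~5 contains the straightening argument and the theorem. Section~6 lists some consequences.

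\section{Semi-stable objects on an elliptic curve}

\pt{1.1.} Let $X$ be an elliptic curve over $\mathbb{F}_q$ with a rational point $x_0$. Put
$$\ZZ=\Z^2,\qquad \ZZ^*=\ZZ\setminus\{0\},\qquad \ZZ^+=\{(r,d)\mid r>0,\text{ or } r=0\text{ and } d>0\}.$$
For $\x=(r,d)\in\ZZ^*$ write $\deg(\x)=\gcd(r,d)$, and call $\x$ \emph{primitive} if $\deg(\x)=1$. An object $E$ of $D^b(X)=D^b(Coh(X))$ has a class $\overline E=(\rank E,\deg E)\in\ZZ$. By Riemann--Roch the Euler form is $\langle E,E'\rangle=\det(\overline E,\overline{E'})$.

The semi-stable sheaves of slope $\mu\in\Q\cup\{\infty\}$ form a subcategory $\cC_\mu$ closed under kernels, cokernels and extensions, and $\cC_\infty$ consists of the torsion sheaves. If $\mu<\nu$ then $\Hom(\cC_\nu,\cC_\mu)=0$. Serre duality reads $\Ext^1(\kF,\kG)\simeq\Hom(\kG,\kF)^*$, so Harder--Narasimhan filtrations split.

A \emph{semi-stable object} of $D^b(X)$ is a shift $A=\kF[k]$ of a nonzero semi-stable sheaf. Its \emph{phase} is $\phi(A)=k+\frac1\pi\arctan\mu(\kF)$, so that $\overline A$ has argument $\pi\phi(A)$. As $Coh(X)$ is hereditary, every object of $D^b(X)$ can be written, uniquely up to isomorphism, as
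\begin{equation}\label{E:HN}
E=E_1\oplus\cdots\oplus E_r,\qquad E_i\text{ semi-stable},\quad\phi(E_1)<\cdots<\phi(E_r).
\end{equation}
For semi-stable $A,B$ with non-collinear classes, Riemann--Roch and Serre duality give
\begin{equation}\label{E:hom}
\Hom(B,A)\neq0\iff0<\phi(A)-\phi(B)<1.
\end{equation}

\pt{1.2.} The following symmetry of $D^b(X)$ is well known.

\begin{lem}\label{L:FM}
Each $\gamma\in GL(2,\Z)$ is induced on classes by an exact self-equivalence $\Phi$ of $D^b(X)$, covariant if $\det\gamma=1$ and contravariant otherwise. It preserves semi-stability and equality of phases. If $0<\phi(A)-\phi(B)<1$, then
$$0<\det\gamma\cdot\bigl(\phi(\Phi A)-\phi(\Phi B)\bigr)<1.$$
In particular $\Phi$ preserves the order of phases if it is covariant, and reverses it otherwise.
\end{lem}

\begin{proof}
The twist $E\mapsto\Cone(R\Gamma(E)\otimes\kO\to E)$ by the spherical object $\kO$ is an exact auto-equivalence \cite[Proposition 2.10]{ST}. This functor, the product with $\kO(x_0)$ and the duality $R\mathcal{H}om(-,\kO)$ send $(r,d)$ to $(r-d,d)$, $(r,d+r)$ and $(r,-d)$. These three maps generate $GL(2,\Z)$.

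Indecomposable objects are semi-stable and are permuted by $\Phi$. For them the inequality follows from \eqref{E:hom}. If two indecomposables have the same phase, comparing both with a third shows that the phases of their images differ by less than~$1$. The images have collinear classes, so their phases agree. Now take direct sums.
\end{proof}

For a primitive $\x\in\ZZ^+$ of slope $\mu$, choose $\gamma\in SL(2,\Z)$ with $\gamma(0,1)=\x$. After an even shift, $\Phi$ restricts to Atiyah's equivalence $\cC_\infty\simeq\cC_\mu$ \cite{At}, which takes the class $(0,r)$ to $r\x$. On $\cC_\infty$ the functor $\mathcal{E}xt^1(-,\kO)$ is an exact duality fixing every isomorphism class. Hence
\begin{equation}\label{E:dual}
\text{each }\cC_\mu\text{ has an exact duality }\kF\mapsto\kF^*\text{ with }\kF^*\simeq\kF.
\end{equation}

\section{The Hall algebra $\HH_X$}

\pt{2.1.} Fix $v$ with $v^2=q^{-1}$ and put $[r]_v=(v^r-v^{-r})/(v-v^{-1})$. All algebras are taken over $\C$; thus we extend the scalars of \cite{BS} from $\Q(v)$ to $\C$ from the start. The Hall algebra $\HH_X$ has a basis $[\kF]$ indexed by isomorphism classes of coherent sheaves, and the product
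\begin{equation}\label{E:hall}
[\kF][\kG]=v^{-\langle\kF,\kG\rangle}\sum_\kH\#\{\kG'\subset\kH\mid\kG'\simeq\kG,\ \kH/\kG'\simeq\kF\}\,[\kH].
\end{equation}
Put $a_\kF=\#\Aut(\kF)$ and $u_\kF=a_\kF[\kF]$. Riedtmann's formula (\cite{Rie}, \cite[Lecture 1]{Sch}) states that \eqref{E:hall} is equivalent to
\begin{equation}\label{E:ried}
u_\kF u_\kG=\frac{v^{-\langle\kF,\kG\rangle}}{\#\Hom(\kF,\kG)}\sum_{\xi\in\Ext^1(\kF,\kG)}u_{\kH_\xi},
\end{equation}
where $\kH_\xi$ is the middle term of $\xi$. In particular, for a sheaf $E$ decomposed as in \eqref{E:HN},
\begin{equation}\label{E:ord}
u_E=v^{-\sum_{i<j}\langle E_i,E_j\rangle}\,u_{E_1}\cdots u_{E_r}.
\end{equation}
So $\HH_X$ is the restricted tensor product, in increasing order of $\mu$, of the subalgebras $\HH_X^{(\mu)}$ spanned by the objects of $\cC_\mu$. By \eqref{E:dual}, each $\HH_X^{(\mu)}$ is commutative.

\pt{2.2.} Let $x$ be a closed point of $X$. The Hall algebra of torsion sheaves supported at $x$ is isomorphic to the ring of symmetric functions, by $[\kO_x^{\oplus r}]\mapsto q^{-\deg(x)r(r-1)/2}e_r$. The sum of all sheaves of length $n$ goes to the complete symmetric function $h_n$ (\cite{Mac}, III.3 and III.4, Example 1). Let $p_{k,x}$ correspond to the $k$th power sum. Following \cite[\S4.2]{BS}, put
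$$T_{(0,r)}=[r]_v\sum_{\deg(x)\mid r}\frac{\deg(x)}{r}\,p_{r/\deg(x),\,x}\qquad(r\geq1).$$
For a primitive $\x\in\ZZ^+$ of slope $\mu$, let $T_{r\x}\in\HH_X^{(\mu)}$ be the image of $T_{(0,r)}$ under $\cC_\infty\simeq\cC_\mu$. Let $\ones_\y$ be the (finite) sum of all $[\kF]$ with $\kF$ semi-stable of class $\y$, and put $\ones_0=1$.

\begin{lem}\label{L:T}
For a primitive $\x\in\ZZ^+$, the elements $T_{r\x}$, $r\geq1$, are algebraically independent, and
\begin{equation}\label{E:exp}
\sum_{r\geq0}\ones_{r\x}s^r=\exp\Bigl(\sum_{r\geq1}\frac{T_{r\x}}{[r]_v}s^r\Bigr).
\end{equation}
\end{lem}

\begin{proof}
We may take $\x=(0,1)$. The algebra $\HH_X^{(\infty)}$ is the polynomial ring in all the $p_{k,x}$. Killing those with $x\neq x_0$ sends $T_{(0,r)}$ to a nonzero multiple of $p_{r,x_0}$, which gives the first claim. For the second, take the identity $\sum_n h_nz^n=\exp(\sum_kp_kz^k/k)$ with $z=s^{\deg(x)}$ and multiply over all $x$.
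\end{proof}

\pt{2.3.} Green's coproduct and pairing are
$$\Delta(u_\kF)=\sum_{\kG\subset\kF}v^{-\langle\kF/\kG,\kG\rangle}u_{\kF/\kG}\otimes u_\kG,\qquad(u_\kF,u_\kG)=\#\{\text{isomorphisms }\kF\to\kG\}.$$
The first is a formal sum, possibly infinite, which we write as $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$. The coproduct is coassociative, and $(ab,c)=\sum(a,c_{(1)})(b,c_{(2)})$. Since $Coh(X)$ is hereditary with skew-symmetric Euler form, Green's theorem (\cite{Gr}, \cite[Lecture 1]{Sch}) states that
$$\Delta(ab)=\sum a_{(1)}b_{(1)}\otimes a_{(2)}b_{(2)},$$
each coefficient on the right being a finite sum.

The sums we use below are finite for a single reason. Since $\Hom(\kG,\kF)$ is a finite set,
\begin{equation}\label{E:fin}
\begin{gathered}
\text{there are only finitely many ways to identify}\\
\text{a quotient of a given }\kG\text{ with a subsheaf of a given }\kF.
\end{gathered}
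\end{equation}

\section{The double $\DHX$}

\pt{3.1.} The Drinfeld double $\DHX$ is the free product of two copies $\HH_X^+,\HH_X^-$ of $\HH_X$, modulo the relations
\begin{equation}\label{E:R}
\sum(h_{(2)},g_{(1)})\,h_{(1)}^-g_{(2)}^+=\sum(h_{(1)},g_{(2)})\,g_{(1)}^+h_{(2)}^-\qquad(g,h\in\HH_X).
\end{equation}
Both sides are finite by \eqref{E:fin}. Exchanging the two copies permutes these relations, and so defines an involution $\iota$ of $\DHX$.

\begin{prop}\label{P:inj}
The multiplication map $\HH_X^+\otimes\HH_X^-\to\DHX$ is injective.
\end{prop}

\begin{proof}
Define operators on $\HH_X$ by $L_ha=ha$ and $\partial_ha=\sum(a_{(2)},h)a_{(1)}$. Thus $\partial_{u_\kI}u_\kF$ is a combination of the $u_{\kF/\kI'}$, over the finitely many $\kI'\subset\kF$ isomorphic to $\kI$. As $\partial_h$ is adjoint to right multiplication by $h$, we have $\partial_{hh'}=\partial_h\partial_{h'}$. By Green's theorem $\partial_h(ga)=\sum(g_{(2)}a_{(2)},h)\,g_{(1)}a_{(1)}$, that is,
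\begin{equation}\label{E:leib}
\partial_hL_g=\sum(g_{(2)},h_{(1)})\,L_{g_{(1)}}\partial_{h_{(2)}}.
\end{equation}
Now define operators on $\HH_X\otimes\HH_X$ by
$$\rho(g^+)=\sum\partial_{g_{(1)}}\otimes L_{g_{(2)}},\qquad\rho(h^-)=\sum L_{h_{(2)}}\otimes\partial_{h_{(1)}}.$$
On any given vector these sums are finite, by \eqref{E:fin}. By Green's theorem, $\rho$ is multiplicative on $\HH_X^+$ and on $\HH_X^-$. The two sides of \eqref{E:R} act as
$$\sum(h_{(3)},g_{(1)})\,L_{h_{(2)}}\partial_{g_{(2)}}\otimes\partial_{h_{(1)}}L_{g_{(3)}}\quad\text{and}\quad\sum(h_{(1)},g_{(3)})\,\partial_{g_{(1)}}L_{h_{(3)}}\otimes L_{g_{(2)}}\partial_{h_{(2)}}.$$
These are again finite on any given vector: apply \eqref{E:fin} in turn to $g_{(1)},g_{(2)},h_{(1)}$ in the first sum, and to $h_{(1)},h_{(2)},g_{(1)}$ in the second. Use \eqref{E:leib} in the first tensor factor of the first sum, and in the second tensor factor of the second. Both sums become
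$$\sum\partial_{g_{(1)}}L_{h_{(2)}}\otimes\partial_{h_{(1)}}L_{g_{(2)}}.$$
Hence $\rho$ is a representation of $\DHX$. We have
$$\rho(u_\kG^+u_\kF^-)(1\otimes1)=\rho(u_\kG^+)(u_\kF\otimes1)\in u_\kF\otimes u_\kG+\sum_{0\neq\kI\subset\kF}u_{\kF/\kI}\otimes\HH_X.$$
The class of each $\kF/\kI$ is lexicographically smaller than that of $\kF$. So these vectors are linearly independent, and therefore so are the $u_\kG^+u_\kF^-$.
\end{proof}

\pt{3.2.} We next write \eqref{E:R} as a sum over morphisms, a form found in \cite{SVdB} and \cite[\S2]{BP}. Take $h=u_\kF$ and $g=u_\kG$. The left side runs over subsheaves $\kI\subset\kF$, $\kK\subset\kG$ and isomorphisms $\kG/\kK\simeq\kI$, that is, over morphisms $f:\kG\to\kF$. Let $\kK_f$ and $\kC_f$ denote the kernel and cokernel of $f$. The exponent of $v$ is
$$-\langle\kC_f,\kI\rangle-\langle\kI,\kK_f\rangle=\langle\kC_f,\kK_f\rangle-\langle\kF,\kG\rangle.$$
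The right side is similar, and \eqref{E:R} becomes
\begin{equation}\label{E:R2}
v^{-\langle\kF,\kG\rangle}\sum_{f:\kG\to\kF}v^{\langle\kC_f,\kK_f\rangle}u_{\kC_f}^-u_{\kK_f}^+=v^{\langle\kF,\kG\rangle}\sum_{f:\kF\to\kG}v^{\langle\kC_f,\kK_f\rangle}u_{\kC_f}^+u_{\kK_f}^-.
\end{equation}

\begin{lem}\label{L:comm}
If $\kF,\kG\in\cC_\mu$, then $[u_\kF^-,u_\kG^+]=0$.
\end{lem}

\begin{proof}
All sheaves in \eqref{E:R2} lie in $\cC_\mu$, so all exponents of $v$ vanish. The duality \eqref{E:dual} gives a bijection $\Hom(\kF,\kG)\simeq\Hom(\kG,\kF)$ which exchanges the isomorphism classes of kernel and cokernel. Therefore $\sum_{f:\kG\to\kF}[u_{\kC_f}^-,u_{\kK_f}^+]=0$. The terms with $f\neq0$ vanish by induction on the length of $\kF$ in $\cC_\mu$. The remaining term is $[u_\kF^-,u_\kG^+]$.
\end{proof}

For a semi-stable object $A=\kF[k]$, let $u_A\in\DHX$ be $u_\kF^+$ if $k$ is even and $u_\kF^-$ if $k$ is odd. For any $E\in D^b(X)$, define $u_E$ by \eqref{E:HN} and \eqref{E:ord}. Then $\iota(u_E)=u_{E[1]}$, and for sheaves $\kC,\kK$ we have
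\begin{equation}\label{E:mixed}
u_{\kC\oplus\kK[1]}=v^{\langle\kC,\kK\rangle}u_\kC^+u_\kK^-.
\end{equation}

\begin{prop}\label{P:prod}
If $A,B$ are semi-stable and $0\leq\phi(A)-\phi(B)<1$, then
\begin{equation}\label{E:prod}
u_Au_B=\frac{v^{-\langle A,B\rangle}}{\#\Hom(A,B)}\sum_{\xi:A\to B[1]}u_{\Cone(\xi)[-1]}.
\end{equation}
\end{prop}

\begin{proof}
Using $\iota$, we may shift so that $B=\kG$ is a sheaf. If $A$ is a sheaf too, this is \eqref{E:ried}. Otherwise $A=\kF[1]$ with $\mu(\kF)<\mu(\kG)$, and $\Hom(A,B)=0$. The maps $\xi$ are the shifts of the maps $f:\kF\to\kG$, and $\Cone(\xi)[-1]\simeq\kC_f\oplus\kK_f[1]$. By \eqref{E:mixed}, the right sides of \eqref{E:prod} and \eqref{E:R2} agree. Since $\Hom(\kG,\kF)=0$, the left side of \eqref{E:R2} is $u_\kF^-u_\kG^+=u_Au_B$.
\end{proof}

\section{Relations in the algebra $\U_X$}

\pt{4.1.} For $\x\in\ZZ^+$ we identify $T_\x$ with $T_\x^+\in\DHX$, and we put $T_{-\x}=T_\x^-$.

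\begin{defin}
The algebra $\U_X$ is the subalgebra of $\DHX$ generated by the $T_\x$, $\x\in\ZZ^*$.
\end{defin}

Order $\ZZ^*$ by the argument, taken in $(-\pi/2,3\pi/2]$, and then by $\deg$. Call a monomial $T_{\x_1}\cdots T_{\x_r}$ \emph{ordered} if $\x_1\leq\cdots\leq\x_r$. These monomials correspond to the convex paths of \cite{BS}.

\begin{cor}\label{C:indep}
The ordered monomials are linearly independent in $\U_X$.
\end{cor}

\begin{proof}
For monomials supported on one ray of $\ZZ^+$, independence in $\HH_X$ is Lemma~\ref{L:T}. It extends to monomials supported in $\ZZ^+$ by \eqref{E:ord}. Proposition~\ref{P:inj} then gives the claim.
\end{proof}

Put $N_r=\#X(\mathbb{F}_{q^r})$ and $c_r=v^r[r]_vN_r/r$. Define $\Theta_\z$ by
\begin{equation}\label{E:theta}
\sum_{r\geq0}\Theta_{r\x}s^r=\exp\Bigl((v^{-1}-v)\sum_{r\geq1}T_{r\x}s^r\Bigr)\qquad(\x\in\ZZ^*\text{ primitive}).
\end{equation}
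For non-collinear $\x,\y$, let $\epsilon_{\x,\y}$ be the sign of $\det(\x,\y)$, and let $\boldsymbol{\Delta}_{\x,\y}$ be the triangle with vertices $0,\x,\x+\y$.

\begin{prop}\label{P:rel}
The following hold in $\U_X$.
\begin{enumerate}
\item[i)] If $\x,\y$ are collinear, then $[T_\x,T_\y]=0$.
\item[ii)] If $\x,\y$ are not collinear, $\x$ is primitive and $\boldsymbol{\Delta}_{\x,\y}$ has no interior lattice point, then
$$[T_\y,T_\x]=\epsilon_{\x,\y}\,c_{\deg(\y)}\frac{\Theta_{\x+\y}}{v^{-1}-v}.$$
\end{enumerate}
\end{prop}

Part i) follows from the commutativity of $\HH_X^{(\mu)}$ and Lemma~\ref{L:comm}. The rest of this section proves ii).

\pt{4.2.} Let $\A$ be the algebra with one generator $u_A$ for each isomorphism class of semi-stable objects, subject to $u_{A[2]}=u_A$ and to the relations \eqref{E:prod}. Here $u_E$ is again an abbreviation for \eqref{E:ord}, and we put $[E]=u_E/\#\Aut(E)$. For $\x\in\ZZ^*$, let $\ones_\x\in\A$ be the sum of the $[A]$ over semi-stable $A$ of class $\x$, taken up to even shifts. Define $T_\x,\Theta_\x\in\A$ by \eqref{E:exp} and \eqref{E:theta}.

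By Proposition~\ref{P:prod} there is a homomorphism $\A\to\DHX$ with $u_A\mapsto u_A$. By Lemma~\ref{L:T} it sends $T_\x$ and $\Theta_\x$ to the elements with the same names. So it suffices to prove ii) in $\A$.

Let $\gamma$ and $\Phi$ be as in Lemma~\ref{L:FM}. Formulas \eqref{E:ord} and \eqref{E:prod} involve only morphisms, cones, the Euler form and the conditions on phases treated in that lemma. If $\det\gamma=1$, the substitution $u_A\mapsto u_{\Phi A}$ therefore takes $u_E$ to $u_{\Phi E}$, and the relation for $(A,B)$ to the relation for $(\Phi A,\Phi B)$. If $\det\gamma=-1$, the same holds after reversing all products, with $(\Phi B,\Phi A)$ as the new pair. We obtain an automorphism, respectively an anti-automorphism, of $\A$. It takes $\ones_\x$ to $\ones_{\gamma\x}$, and hence $T_\x$ to $T_{\gamma\x}$ and $\Theta_\x$ to $\Theta_{\gamma\x}$. As $\epsilon_{\gamma\x,\gamma\y}=\det\gamma\cdot\epsilon_{\x,\y}$, the validity of ii) in $\A$ depends only on the $GL(2,\Z)$-orbit of $(\x,\y)$.

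We may thus assume that $\x=(1,0)$ and $\y=(-e,n)$ with $0\leq e<n$. If $e\geq2$, then $(0,1)=\frac en\x+\frac1n\y$ is interior to $\boldsymbol{\Delta}_{\x,\y}$. Two cases remain: $\y=(0,n)$ and $\y=(-1,n)$.

\pt{4.3.} In $\A$, the product of two semi-stable sheaves is still given by \eqref{E:hall}. This is \eqref{E:prod} if the first slope is at least the second, and \eqref{E:ord} otherwise. Note that $T_{(1,d)}$ is the sum of all line bundles of degree $d$. Put $\one(s)=\sum_{n\geq0}\ones_{(0,n)}s^n$.

\vspace{.05in}\noindent\emph{The case $\y=(0,n)$.} Let $\zeta_k$ be the number of effective divisors of degree $k$, so that
$$\zeta_X(s)=\sum_{k\geq0}\zeta_ks^k=\exp\Bigl(\sum_{r\geq1}N_r\frac{s^r}{r}\Bigr).$$
Let $\kL$ be a line bundle of degree $d+k$ and $\kT$ a torsion sheaf of degree $n-k$. An invertible subsheaf of $\kL\oplus\kT$ of degree $d$ is the graph of a map $\kL(-D)\to\kT$, with $D$ effective of degree $k$. So there are $\zeta_kq^{n-k}$ of them, and $[\kL\oplus\kT]$ has coefficient $v^n\zeta_kq^{n-k}$ in $\ones_{(0,n)}T_{(1,d)}$. Since $[\kL\oplus\kT]=v^{n-k}[\kL][\kT]$, we get
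$$\one(s)\,T_{(1,d)}=\sum_{k\geq0}\zeta_k(vs)^k\,T_{(1,d+k)}\,\one(s).$$
(This is Kapranov's Hecke relation \cite{Kap}.) The $T_{(1,d)}$ are linearly independent, as their images in $\DHX$ are. Let $\tau$ be the operator $T_{(1,d)}\mapsto T_{(1,d+1)}$ on their span. On that span, conjugation by $\one(s)$ acts as $\zeta_X(vs\tau)$. This conjugation equals $\exp(\ad\log\one(s))$, so taking logarithms gives
$$\sum_{n\geq1}\frac{\ad T_{(0,n)}}{[n]_v}s^n=\sum_{n\geq1}\frac{N_n}{n}(vs\tau)^n.$$
Hence $[T_{(0,n)},T_{(1,0)}]=c_nT_{(1,n)}=c_n\Theta_{(1,n)}/(v^{-1}-v)$, as required.

\vspace{.05in}\noindent\emph{The case $\y=(-1,n)$.} Put $Q_n=\sum_Du_{\kO_D}$, summed over effective divisors of degree $n$, and $Q(s)=\sum_{n\geq0}Q_ns^n$. A section of a torsion sheaf $\kT$ is the same as an effective divisor $D$ together with an embedding $\kO_D\to\kT$. There are $q^{\deg\kT}$ sections, so $\one(s)Q(s)=\one(qs)$. By \eqref{E:exp} and \eqref{E:theta},
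$$Q(vs)=\one(vs)^{-1}\one(v^{-1}s)=\sum_{n\geq0}\Theta_{(0,n)}s^n.$$
Now let $\kL,\kL'$ be line bundles of degrees $0$ and $-n$. In \eqref{E:prod} for $A=\kL'[1]$ and $B=\kL$, the term $\xi=0$ contributes $u_Bu_A$. Thus
$$[u_{\kL'[1]},u_\kL]=v^n\sum_{0\neq f:\kL'\to\kL}u_{\kC_f}.$$
Sum over $\kL$ and $\kL'$, and divide by $a_\kL a_{\kL'}=(q-1)^2$. There are $N_1$ choices of $\kL$. For each of them, every effective $D$ of degree $n$ is the divisor of exactly $q-1$ pairs $(\kL',f)$, and then $\kC_f\simeq\kO_D$. Therefore
$$[T_{(-1,n)},T_{(1,0)}]=\frac{N_1}{q-1}\,v^nQ_n=c_1\frac{\Theta_{(0,n)}}{v^{-1}-v}.$$
This proves Proposition~\ref{P:rel}.\qed

\section{The algebra $\UU_{\s,\bs}$}

\pt{5.1.} Let $\s,\bs$ be the Frobenius eigenvalues of $X$, so that $\s\bs=q$ and $N_r=(\s^r-1)(\bs^r-1)$. With square roots chosen so that $\s^{1/2}\bs^{1/2}=v^{-1}$, the constants of Section~4.1 are
$$c_r=(\s^{r/2}-\s^{-r/2})(\bs^{r/2}-\bs^{-r/2})[r]_v/r.$$
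Note that $c_1=vN_1\neq0$.

\begin{defin}[{\cite[\S5.2]{BS}}]
The $\C$-algebra $\UU_{\s,\bs}$ has generators $t_\x$, $\x\in\ZZ^*$, and the following relations, in which $\theta_\z$ is obtained from the $t_\x$ by formula \eqref{E:theta}.
\begin{enumerate}
\item[i)] If $\x,\y$ are collinear, then $[t_\x,t_\y]=0$.
\item[ii)] If $\x,\y$ are not collinear, $\x$ is primitive and $\boldsymbol{\Delta}_{\x,\y}$ has no interior lattice point, then
$$[t_\y,t_\x]=\epsilon_{\x,\y}\,c_{\deg(\y)}\frac{\theta_{\x+\y}}{v^{-1}-v}.$$
\end{enumerate}
\end{defin}

\begin{theo}[Burban--Schiffmann]\label{T:main}
There is an isomorphism of algebras $\Omega:\UU_{\s,\bs}\to\U_X$ with $\Omega(t_\x)=T_\x$ for all $\x\in\ZZ^*$.
\end{theo}

\pt{5.2.} For non-collinear $\x,\y\in\ZZ^*$, let $\UU[\x,\y)$ be the subalgebra generated by the $t_\z$ with $\z$ in the half-open cone $\R_{>0}\x+\R_{\geq0}\y$. The algebra $\UU_{\s,\bs}$ is $\ZZ$-graded. So any element of $\UU[\x,\y)$ of weight $\x+\y$ is a linear combination of monomials
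\begin{equation}\label{E:cone}
t_{\z_1}\cdots t_{\z_k},\qquad\z_i=\alpha_i\x+\beta_i\y,\quad\alpha_i>0,\quad\beta_i\geq0,\quad\sum\alpha_i=\sum\beta_i=1.
\end{equation}

\begin{lem}\label{L:cone}
For all non-collinear $\x,\y\in\ZZ^*$, we have $[t_\x,t_\y]\in\UU[\x,\y)$.
\end{lem}

\begin{proof}
We use induction on the pair $(|\det(\x,\y)|,\deg(\x))$, ordered lexicographically. Write $\B=\UU[\x,\y)$. A change of basis of $\ZZ$ affects only the signs in ii), which play no role here. So we may use coordinates in which
$$\x=(m,0),\qquad\y=(-e,n),\qquad m,n\geq1,$$
and we are free to change $e$ by a multiple of $n$. The pair in the induction is $(mn,m)$.

If $n=1$, relation ii) applies to $(\y,\x)$. If $m=1$ and $e\in\{0,1\}$, it applies to $(\x,\y)$. Indeed, in each case the triangle lies between two adjacent coordinate lines. Then $[t_\x,t_\y]$ is a multiple of $\theta_{\x+\y}$, which lies in $\B$. In all remaining cases we can arrange that
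$$\max(m,2)\leq e<mn.$$
This is clear for $m=1$. For $m,n\geq2$, the interval contains $m(n-1)\geq n$ integers.

Put $\va=(0,1)$ and $\vb=(m,-1)$. These vectors are primitive, $\va+\vb=\x$, and
$$\det(\vb,\va)=m,\qquad\det(\va,\y)=e,\qquad\det(\vb,\y)=mn-e$$
are all positive. Let $\hgt(\z)$ denote the second coordinate of $\z$. The cone defining $\B$ is given by $\hgt(\z)\geq0$ and $\det(\z,\y)>0$. In particular it contains $\va$.

\vspace{.05in}\noindent\textbf{Claim.} \emph{If $\w=\alpha\va+\beta\y\in\ZZ^*$ with $0\leq\alpha,\beta\leq1$, then $[t_\vb,t_\w]\in\B$.}

\vspace{.05in}
We have $0<\det(\vb,\w)\leq mn-(e-m)$. Either $e>m$, or $m=e\geq2>\deg(\vb)$. So the induction hypothesis applies to $(\vb,\w)$. By \eqref{E:cone}, $[t_\vb,t_\w]$ is a polynomial in elements $t_\z$ with
$$\z=\alpha'\vb+\beta'\w,\qquad0<\alpha'\leq1,\quad\beta'\geq0,$$
where $\alpha'=1$ only if $\z=\vb+\w$. Such a $\z$ has $\det(\z,\y)>0$. Since $\hgt(\w)>0$, it also has $\hgt(\z)=-\alpha'+\beta'\hgt(\w)>-1$. But $\hgt(\z)$ is an integer, so $\hgt(\z)\geq0$ and $t_\z\in\B$. This proves the Claim.

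\vspace{.05in}
Taking $\w=\y$ gives $[t_\vb,t_\y]\in\B$. Since $e<mn$, the induction hypothesis applies to $(\va,\y)$. By \eqref{E:cone}, $[t_\va,t_\y]$ is a polynomial in elements $t_\w\in\B$ with $\w$ as in the Claim. The Leibniz rule then gives $[t_\vb,[t_\va,t_\y]]\in\B$. Hence
$$[[t_\va,t_\vb],t_\y]=[t_\va,[t_\vb,t_\y]]-[t_\vb,[t_\va,t_\y]]\in\B.$$
Finally, $\boldsymbol{\Delta}_{\vb,\va}$ lies between the heights $-1$ and $0$. So ii) gives $[t_\va,t_\vb]=\pm c_1(t_\x+P)$, where $P$ is a polynomial in the $t_{(j,0)}$ with $0<j<m$. These elements lie in $\B$, and by induction so do the $[t_{(j,0)},t_\y]$. Thus $[P,t_\y]\in\B$. As $c_1\neq0$, we conclude that $[t_\x,t_\y]\in\B$.
\end{proof}

\begin{prop}\label{P:span}
The ordered monomials in the $t_\x$ span $\UU_{\s,\bs}$.
\end{prop}

\begin{proof}
Define the \emph{length} of a word $t_{\x_1}\cdots t_{\x_r}$ to be $\sum|\x_i|$, for the Euclidean norm. Only finitely many words have length below a given bound, so we may use induction on length. A monomial \eqref{E:cone} has length
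$$\sum|\alpha_i\x+\beta_i\y|<\sum(\alpha_i|\x|+\beta_i|\y|)=|\x|+|\y|.$$
The inequality is strict because $\alpha_i$ and $\beta_i$ are both positive for some $i$. By i) and Lemma~\ref{L:cone}, exchanging two adjacent letters therefore changes a word by a combination of shorter words. So every word equals its ordered rearrangement modulo shorter words.
\end{proof}

\pt{5.3.} \emph{Proof of Theorem~\ref{T:main}.} The homomorphism $\Omega$ exists by Proposition~\ref{P:rel}, and it is surjective by the definition of $\U_X$. By Proposition~\ref{P:span} and Corollary~\ref{C:indep}, it takes a spanning family to a linearly independent one. Hence it is injective.\qed

\section{Summary}

Besides the presentation, the argument yields three properties of $\U_X$ which in \cite{BS} are established beforehand and used in the proof.

\medskip\noindent
1. The ordered monomials form a basis of $\U_X$, by Section~5.3.

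\medskip\noindent
2. Let $\U_X^\pm$ be the subalgebra generated by the $T_{\pm\x}$ with $\x\in\ZZ^+$. The cone of two non-collinear vectors of $\pm\ZZ^+$ has all its nonzero lattice points in $\pm\ZZ^+$. So the proof of Proposition~\ref{P:span} shows that $\U_X^\pm$ is spanned by the ordered monomials in its own generators. Hence multiplication gives an isomorphism $\U_X^+\otimes\U_X^-\simeq\U_X$.

\medskip\noindent
3. The group $SL(2,\Z)$ acts on $\U_X$ by the automorphisms $T_\x\mapsto T_{\gamma\x}$, because it permutes the defining relations of $\UU_{\s,\bs}$.

\end{document}
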